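\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Symmetric differentials on special manifolds]{Symmetric differentials on special manifolds: counterexamples to a conjecture of Campana and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}

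\begin{document}

\begin{abstract}
We determine how large the algebra of symmetric differentials of a special projective manifold can be. Campana conjectured that the Sakai dimension of a special manifold of dimension $n$ is its augmented irregularity minus $n$, as it is when the first Chern class vanishes. In particular, a simply connected special manifold should carry no symmetric differential of positive degree. We disprove this in every dimension $n\geq 3$: each integer between $-n$ and $n-3$ is the Sakai dimension of a simply connected special projective $n$-fold. We then prove that no larger value is possible. A projective $n$-fold of Sakai dimension at least $n-2$ has a fibration of general type with fibers of dimension at most two, so it is not special.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a complex projective manifold $X$ of dimension $n$, and its algebra of symmetric differentials
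$$
R(X):=\bigoplus_{m\geq 0}H^0(X,\Sym^m\Omega^1_X).
$$
Following Sakai \cite{Sak79}, one measures its size by
$$
d(X):=\trdeg_\C R(X),\qquad\text{or equivalently by}\qquad \kappa_1^*(X):=d(X)-n .
$$
The \emph{Sakai dimension} $\kappa_1^*(X)$ is a birational invariant. It equals $-n$ when $R(X)=\C$, and $n$ when the cotangent bundle is big. On a Ricci-flat manifold, symmetric differentials are parallel by the Bochner principle, and the holonomy representation confines them to the flat directions.

\begin{theo}\textup{\cite{Kob80}}\label{Kobayashi}
Assume that $c_1(X)=0$ in $H^2(X,\R)$, and write $k$ for the dimension of the flat factor of the universal cover of $X$. For every $m\geq 1$,
$$
h^0(X,\Sym^m\Omega^1_X)\leq\binom{m+k-1}{m}.
$$
\end{theo}

Here $k$ is the augmented irregularity $\widetilde q(X)$, the largest irregularity of a finite \'etale cover of $X$, and one obtains $\kappa_1^*(X)=\widetilde q(X)-n$. In \cite{Cam22}, Campana proves this formula for rationally connected manifolds and for resolutions of klt varieties with trivial first Chern class. He also proves it for the numerical counterpart $\nu_1^*(X)\geq\kappa_1^*(X)$ of the Sakai dimension. These manifolds are basic examples of \emph{special} manifolds, those with no fibration onto an orbifold of general type \cite{Cam04}. This led him to the following conjecture.

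\begin{conj}\textup{\cite{Cam22}}\label{Conjecture}
If $X$ is special, then $\nu_1^*(X)=\kappa_1^*(X)=\widetilde q(X)-n$.
\end{conj}

In degree one, special manifolds behave as predicted. They satisfy $\widetilde q(X)\leq n$ by \cite{Cam04}, and Kebekus, Rousseau and Touzet \cite{KRT26} recently obtained the same bound for the finer invariant $q^+$, which counts adapted one-forms on ramified covers. Symmetric differentials on surfaces that are not of general type are studied in \cite{Sak79,HP20,GLX26}. For special manifolds of arbitrary dimension, the only general restriction known to us is $\kappa_1^*(X)\leq n-1$, which follows from the work of Campana and P\u{a}un \cite{CP19}.\\

In this article we find all the values taken by $\kappa_1^*$ on special projective manifolds of dimension at least three. We begin with the examples.

\begin{theoalph}\label{Examples}
Let $n\geq 3$. Every integer between $-n$ and $n-3$ is the Sakai dimension of a simply connected special projective manifold of dimension $n$.
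\end{theoalph}

Conjecture~\ref{Conjecture} predicts the value $-n$ for all these manifolds, so it is false in each dimension $n\geq3$, for $\kappa_1^*$ as well as for $\nu_1^*$. (We do not discuss whether these two invariants agree with each other.) For $n\geq 4$ the Sakai dimension can be positive, so a special manifold can have more symmetric differentials than a torus of the same dimension. Therefore the formula cannot be repaired by replacing $\widetilde q$ with $q^+$, or with any other invariant bounded by $n$.\\

\noindent
\emph{Strategy of the proof}\\
We pull back an elliptic surface with a single multiple fiber by a rational function $\varphi$. This way of producing multiple fibers on a simply connected manifold is due to Bogomolov and Tschinkel \cite{BT04}, who used it to obtain manifolds that are not special. Our function is a product $\varphi=\prod\psi_i(x_i)$ on $(\PP^1)^k$, and each factor $\PP^1$ carries orbifold pluricanonical forms with poles at the zeros of $\psi_i$. None of these forms is holomorphic on the total space. However, along a divisor where one of them has a pole, another coordinate is highly ramified, and the corresponding form vanishes to high order. Products of forms of comparable degrees are thus holomorphic.

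The single value $1-n$ needs a separate example. It uses fibers without reduced components whose multiplicities are coprime. That mechanism is not new: see \cite{Cam05}, and \cite{BCJW24} for families of special surfaces.\\

Our second result shows that these examples are extremal.

\begin{theoalph}\label{Bound}
Let $X$ be a projective manifold of dimension $n\geq 3$. If $\kappa_1^*(X)\geq n-2$, then some birational model of $X$ has a fibration of general type whose base has dimension at least $n-2$. In particular, if $X$ is special, then $\kappa_1^*(X)\leq n-3$.
\end{theoalph}

Abelian surfaces show that the assumption $n\geq3$ is needed.\\

\noindent
\emph{Strategy of the proof}\\
There are three ingredients.
\begin{itemize}
\item The algebraic relations between symmetric differentials define a fibration with fibers of dimension at most two. By the positivity theorem of \cite{CP19}, we may assume that these fibers are not of general type.
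\item Theorem~\ref{Kobayashi} reduces the problem to families of flat manifolds. The flat directions can all contribute only if the family is isotrivial, and then the monodromy is finite.
\item In the isotrivial case, we expand a symmetric differential in the parallel one-forms of the fibers. By translating arcs along the fibers, we prove that the coefficients are algebraic over the ring of orbifold differentials of the base.
\end{itemize}
The last point is a higher-dimensional version of the local computations on isotrivial elliptic surfaces in \cite[Ex.~6.9]{HP20} and \cite[Lemma~7.3]{Cam22}. We use the classification of surfaces, but no form of abundance in higher dimension.

\section{Horizontal differentials}

\subsection{Setup and notation}

A \emph{fibration} is a surjective morphism with connected fibers between projective manifolds. A \emph{model} of a fibration is a birationally equivalent fibration. An \emph{arc} is a holomorphic germ defined on $(\C,0)$.

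We identify $R(X)$ with the algebra of regular functions on the total space $TX$ of the tangent bundle. A meromorphic map from a complex manifold to $X$ is defined in codimension one. Hence it pulls back holomorphic covariant tensors to holomorphic ones.

By Iitaka's estimate on $\PP(\Omega^1_X)$, we have
\begin{equation}\label{Growth}
\sum_{m\leq M}h^0(X,\Sym^m\Omega^1_X)=O(M^{d(X)}).
\end{equation}
Conversely, counting monomials shows that a filtered domain whose $M$-th piece has dimension $O(M^d)$ has transcendence degree at most $d$.

Let $f:X\to Y$ be a fibration. Its differential embeds $\C(TY)$ in $\C(TX)$, and we set
$$
R(f):=R(X)\cap\C(TY),\qquad d(f):=\trdeg_\C R(f).
$$
The homogeneous elements of the graded algebra $R(f)$ are the rational symmetric differentials on $Y$ that become holomorphic on $X$. We call them \emph{horizontal}. This algebra does not depend on the model of $f$.

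\subsection{Orbifold bases and special manifolds}

For a prime divisor $D\subset Y$, let $m_D$ be the smallest multiplicity in $f^*D$ of a component dominating $D$. The \emph{orbifold base} of $f$ is the pair $(Y,\Delta)$, where $\Delta:=\sum_D(1-1/m_D)D$.

We say that $f$ is \emph{neat} if $\Delta$ has simple normal crossing support, and if some birational morphism from $X$ onto a manifold contracts all the divisors whose image under $f$ has codimension at least two. By flattening and resolution, every fibration has a neat model, and its base can be chosen to dominate any given modification of $Y$. The fibration is \emph{of general type} if $\dim Y>0$ and $K_Y+\Delta$ is big on a neat model. This does not depend on the neat model. The manifold $X$ is \emph{special} if no birational model of $X$ has a fibration of general type.

We use the following facts from \cite[\S\S1--2]{Cam04}.
\begin{itemize}
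\item[(S1)] If $c:X\dashrightarrow Z$ is birational to a fibration of general type, the saturation of $c^*K_Z$ in $\Omega_X^{\dim Z}$ has Iitaka dimension $\dim Z$.
\item[(S2)] If the general fiber of a fibration $q:X\to B$ is special, every map $c$ as in (S1) factors rationally through $q$.
\item[(S3)] Projective spaces, elliptic curves and products of special manifolds are special.
\end{itemize}
As a particular case of (S2), we get:
\begin{itemize}
\item[(S4)] If a fibration $X\to\PP^1$ has special general fiber and $\deg(K_{\PP^1}+\Delta)\leq0$, then $X$ is special.
\end{itemize}

\begin{lemm}\label{Poles}
Let $s\in R(f)$, and write $s=\sum_I s_I\,dy^I$ in coordinates at a general point of a prime divisor $D=\{y_1=0\}$. Then $s_I$ has a pole of order at most $I_1(1-1/m_D)$ along $D$.
\end{lemm}

\begin{proof}
Put $p:=\dim Y$. At a general point of a component of multiplicity $m_D$ dominating $D$, we can write $f=(z_1^{m_D},z_2,\dots,z_p)$. Up to a non-zero constant, the coefficient of $dz^I$ in $f^*s$ is $z_1^{(m_D-1)I_1}\,s_I\circ f$. This function is holomorphic.
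\end{proof}

\subsection{Positivity of the orbifold base}

Let $Y$ be a projective manifold of dimension $p$. Let $\Delta$ be a $\Q$-divisor with simple normal crossing support, locally equal to $\sum\delta_i\{y_i=0\}$ with $0\leq\delta_i<1$. On an adapted Kawamata cover $\rho:Y^\sharp\to Y$, the pullbacks of the expressions $y_i^{-\delta_i}dy_i$ generate a vector bundle $\Omega^1(\rho,\Delta)$ with determinant $\rho^*(K_Y+\Delta)$.

For a line bundle $L$, we write $L\subset\Omega^1(Y,\Delta)^{\otimes m}$ if there is a non-zero rational map $L\to(\Omega^1_Y)^{\otimes m}$ inducing a morphism $\rho^*L\to\Omega^1(\rho,\Delta)^{\otimes m}$. This is a condition on orders of poles. It does not depend on $\rho$, and it persists when $\Delta$ increases.

\begin{theo}\textup{\cite[Thm.~1.3]{CP19}}\label{CP}
Assume that $K_Y+\Delta$ is pseudo-effective. Then every torsion-free quotient of $\Omega^1(\rho,\Delta)^{\otimes m}$ has non-negative degree on the pullback of any movable curve class of $Y$.
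\end{theo}

Apply this to the quotient by the saturation of $\rho^*L$, and use the duality between pseudo-effective divisors and movable curves \cite{BDPP13}. We find that if $K_Y+\Delta$ is pseudo-effective and $L\subset\Omega^1(Y,\Delta)^{\otimes m}$, then
\begin{equation}\label{Pseff}
mp^{m-1}(K_Y+\Delta)-L\quad\text{is pseudo-effective.}
\end{equation}

\begin{prop}\label{Base}
Let $f:X\to Y$ be a fibration that is not of general type, with $p:=\dim Y\geq1$. After replacing $f$ by a neat model, there is a fibration $Y\to W$ whose general fiber $\Gamma$ satisfies
$$
1\leq\dim\Gamma\leq 2p-d(f),
$$
and such that $K_\Gamma+\Delta_{|\Gamma}$ is not big. In particular, $d(f)\leq 2p-1$.
\end{prop}

\begin{proof}
Put $d:=d(f)$. If $d\leq p$, we take for $W$ a point. So we assume that $d>p$.\\

\noindent
\textbf{Step 1 : The fibration defined by the relations}\\
Choose algebraically independent elements $s_1,\dots,s_d\in R(f)$, homogeneous of the same degree $m>0$. They define a dominant rational map $TY\dashrightarrow\C^d$. For general $y\in Y$, let $Z_y\subset\C^d$ be the closure of the image of $T_yY$. It is a cone of dimension at most $p$.

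Fix $k$ such that the ideal of this cone over the generic point of $Y$ is generated in degrees at most $k$. Let $V_k$ be the space of forms of degree $k$ on $\C^d$. For general $y$, the kernel of the evaluation map
$$
V_k\longrightarrow\Sym^{mk}\Omega^1_{Y,y},\qquad P\longmapsto P(s_1,\dots,s_d)(y),
$$
is the degree $k$ part of the ideal of $Z_y$, so it determines $Z_y$. This kernel defines a rational map from $Y$ to a Grassmannian. The cones $Z_y$ sweep out a dense subset of $\C^d$, so the image of this map has dimension at least $d-p$.

We pass to a neat model on which this map is a morphism, and let $Y\to W$ be its Stein factorization. The general fiber $\Gamma$ has dimension at most $2p-d$.

Let $\mathcal Q$ be the pullback of the universal quotient of $V_k$, let $\ell$ be its rank, and put $L:=\det\mathcal Q$. Then $L$ is globally generated and comes from an ample line bundle on $W$. By Lemma~\ref{Poles}, evaluation gives a morphism $V_k\otimes\cO_{Y^\sharp}\to\Sym^{mk}\Omega^1(\rho,\Delta)$. It vanishes on the universal subbundle, since it does so generically. It therefore induces an injection of $\rho^*\mathcal Q$, and taking determinants gives
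$$
L\subset\Omega^1(Y,\Delta)^{\otimes mk\ell}.
$$

\noindent
\textbf{Step 2 : Descending the pseudo-effective threshold}\\
We follow the argument used for the bigness criterion of \cite{CP19}. Suppose that $\Gamma$ is a point, or that $K_\Gamma+\Delta_{|\Gamma}$ is big. Then $K_Y+\Delta+t_0L$ is big for some integer $t_0>0$.

Let $t\geq0$ be a rational number such that $K_Y+\Delta+tL$ is pseudo-effective. Take an integer $a>t$ and a general member $H\in|aL|$. Applying \eqref{Pseff} to the pair $(Y,\Delta+\frac taH)$ shows that
$$
K_Y+\Delta+\Big(t-\frac1N\Big)L
$$
is pseudo-effective, where $N:=mk\ell\,p^{mk\ell-1}$ does not depend on $t$. Starting from $t_0$ and iterating, we find that $K_Y+\Delta-\frac1NL$ is pseudo-effective. Thus $K_Y+\Delta$ is a positive combination of a big class and a pseudo-effective class. So it is big, contrary to the assumption on $f$.
\end{proof}

\section{Fibrations with flat fibers}

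\subsection{Restriction to the fibers}

Let $f:X\to Y$ be a fibration, $F$ a smooth fiber over a point $y$, and $v\in T_yY$. The fiber
$$
T_v:=\{\xi\in TX\;|\;df(\xi)=v\}
$$
is an affine bundle over $F$ modelled on $T_F$. Its class in $H^1(F,T_F)$ is the Kodaira--Spencer class of $v$.

Let $\delta$ be the transcendence degree of $\cO(T_v)$ for very general $v\in TY$. Since $\dim TY=2\dim Y$, we have
\begin{equation}\label{Addition}
d(X)\leq 2\dim Y+\delta,\qquad\text{and}\qquad R(X)=R(f)\ \text{ if }\ \delta=0.
\end{equation}
Indeed, a dominant map $TX\to\C^{d}$ has rank at least $d-2\dim Y$ on a general fiber of $df$. If $\delta=0$, the elements of $R(X)$ are constant on these fibers, so they lie in $\C(TY)$. In \eqref{Addition} we may also compute $\delta$ on any smooth projective family over an open subset of $Y$ that is birational to $f$, because $R(X)$ pulls back to it.

\begin{lemm}\label{Easy addition}
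If $F$ is a very general fiber, then $d(X)\leq2\dim Y+d(F)$. If $d(F)=0$, then $R(X)=R(f)$.
\end{lemm}

\begin{proof}
Filter $\cO(T_v)$ by the degree along the affine fibers of $T_v\to F$. The leading term of a function of degree $b$ is a section of $\Sym^b\Omega^1_F$. Hence $\delta\leq d(F)$ by \eqref{Growth}, and we apply \eqref{Addition}.
\end{proof}

\subsection{Contribution of the flat directions}

Assume now that the general fiber of $f$ is an elliptic curve, or is birational to an abelian or a bielliptic surface. Let $r\in\{1,2\}$ be its dimension. The minimal models of the fibers are unique, so they form a smooth projective family $X^\circ\to Y^\circ$ over a dense open subset of $Y$. We call $f$ \emph{isotrivial} if the Kodaira--Spencer map of this family is identically zero.

\begin{prop}\label{Flat fibers}
In this situation, the following holds.\\
$(i)$ If $f$ is not isotrivial, then $d(X)\leq2\dim Y+r-1$. If moreover $r=1$, then $R(X)=R(f)$.\\
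$(ii)$ If $f$ is isotrivial, then $d(X)\leq d(f)+r$.
\end{prop}

\begin{proof}
\textbf{Step 1 : The non-isotrivial case}\\
We work on $X^\circ$. Let $v\in T_yY$ be general, let $F$ be the fiber over $y$, and let $A\to F$ be a finite \'etale cover by an abelian variety with Lie algebra $V$. The pullback of $T_v$ to $A$ is an affine bundle with class $\eta\in V\otimes H^1(A,\cO_A)$. This class is non-zero, because $H^1(F,T_F)$ injects into $H^1(A,T_A)$. Write $\eta=\sum w_i\otimes\eta_i$, with the $\eta_i$ linearly independent and $w_1\neq0$.

A regular function of degree $b\geq1$ on this affine bundle has a constant leading term $P\in\Sym^bV^*$. Comparing its terms of degree $b-1$ in local trivializations gives
$$
\sum_i\partial_{w_i}P\otimes\eta_i=0\quad\text{in }\Sym^{b-1}V^*\otimes H^1(A,\cO_A).
$$
Thus $P$ is a polynomial on $V/\C w_1$. It follows that $\delta\leq r-1$, and $(i)$ results from \eqref{Addition}.\\

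\noindent
\textbf{Step 2 : Finiteness of the monodromy}\\
From now on $f$ is isotrivial, so $X^\circ\to Y^\circ$ is analytically locally trivial, with some fiber $F$. Fix a relatively ample line bundle, and let $H$ be its restriction to $F$. The group $\Aut(F,H)$ is finite, as $F$ is not uniruled. Since $\Aut^0(F)$ and $\mathrm{Pic}^0(F)$ have the same dimension, the former acts transitively on the component of $\mathrm{Pic}(F)$ containing $H$. So all the polarized fibers are isomorphic to $(F,H)$, and these isomorphisms form a finite \'etale torsor over $Y^\circ$ that trivializes the family.

Let $Y'^\circ$ be a component of this torsor, and $Y'$ the normalization of $Y$ in it. Put $A:=F$ if $F$ is an abelian variety. Otherwise let $A$ be the canonical cover of $F$, to which all automorphisms of $F$ lift. We obtain a finite group $G$ acting on $Y'$ and on $A$, such that the diagonal action on $Y'^\circ\times A$ is free and
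$$
Y'/G=Y,\qquad (Y'^\circ\times A)/G=X^\circ.
$$

Let $s\in R(X)$ be homogeneous. In linear coordinates $u_1,\dots,u_r$ on $A$, its pullback to $Y'^\circ\times A$ reads
$$
s=\sum_I\tau_I\,du^I,
$$
where the $\tau_I$ are regular symmetric differentials on $Y'^\circ$. A change of linear coordinates replaces the $\tau_I$ by constant linear combinations of them.\\

\noindent
\textbf{Step 3 : Growth of the coefficients along arcs}\\
Let $U$ be a common dense Zariski open subset of $X$ and $X^\circ$. Call an arc in $X$ \emph{good} if it maps the punctured disc into $U$. A good arc lifts to a map $(y(t),u(t))$ with values in $Y'\times A$, holomorphic in some root $t^{1/\ell}$. Going once around $t=0$ changes this lift by an element $g\in G$.

The point $u(0)$ is fixed by $g$. We take it as the origin of $A$, and choose linear coordinates in which $g$ is diagonal, with eigenvalues $e^{2\pi i\alpha_j}$, where $0<\alpha_j\leq1$. We claim that
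\begin{equation}\label{Estimate}
\tau_I\big(\dot y(t)\big)=O\Big(|t|^{\sum_jI_j(1-\alpha_j)}\Big)\qquad\text{as }t\to0.
\end{equation}

For $c\in\C^r$, let $u_c(t)\in A$ be the point with coordinates $(c_jt^{\alpha_j})_j$. The map $(y(t),u_c(t))$ is holomorphic in a root of $t$ and has the same monodromy $g$. So its image in $X^\circ$ is single valued for $t\neq0$. For a fixed small $t\neq 0$, the map $c\mapsto u_c(t)$ is a covering of $A$. Hence this image meets $U$ for all $c$ in a dense subset of $\C^r$. For these $c$ it extends to an arc in the projective manifold $X$.

The differential $s$ is holomorphic on $X$, so for such $c$ the expression
$$
\sum_I\tau_I\big(\dot y(t)\big)\prod_j\big(\alpha_jc_jt^{\alpha_j-1}\big)^{I_j}
$$
stays bounded as $t\to0$. It is a polynomial in $c$ of bounded degree. Interpolating at finitely many values of $c$ shows that each of its coefficients stays bounded. This is \eqref{Estimate}.\\

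\noindent
\textbf{Step 4 : Descent to the base}\\
By \eqref{Estimate}, in any linear coordinates, each $\tau_I$ is bounded along every lift of every good arc. The same then holds for its conjugates under $G$. The coefficients of the polynomial
$$
\prod_{g\in G}(T-g^*\tau_I)
$$
are therefore rational symmetric differentials on $Y$ whose pullbacks to $X$ are bounded along all good arcs. A pole along a divisor of $X$ would be detected by a general transverse arc. So these coefficients belong to $R(f)$.

Each $\tau_I$ is thus integral over $R(f)$. Hence every element of $R(X)$ is algebraic over $R(f)[du_1,\dots,du_r]$, which proves $(ii)$.
\end{proof}

\subsection{Elliptic surfaces}

The next statement belongs to the study of elliptic surfaces in \cite{Sak79,HP20}. We derive it from the proof above.

\begin{lemm}\label{Surfaces}
Let $f:F\to C$ be a fibration from a surface onto a curve, with general fiber of genus one. If $\deg(K_C+\Delta)\leq0$ and $d(F)\geq2$, then $\kappa(F)=0$.
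\end{lemm}

\begin{proof}
By Lemma~\ref{Poles}, $R(f)$ embeds in the section ring of $K_C+\Delta$. So $d(f)\leq1$, with equality only if $\deg(K_C+\Delta)=0$. Proposition~\ref{Flat fibers} then shows that $f$ is isotrivial and that this degree is zero.

Since $R(F)\neq R(f)$, there is a homogeneous $s=\sum\tau_j\,du^j$ in $R(F)$ with $\tau_j\neq0$ for some $j\geq1$. The norm $\nu:=\prod_{g\in G}g^*\tau_j$ is a non-zero element of $R(f)$, of some degree $m\geq0$. We have $\ord_P\nu\geq-m(1-1/m_P)$ for all $P\in C$. As $\deg(K_C+\Delta)=0$, all these inequalities are equalities.

Let $P$ be a point with $m_P=1$, and take a good arc transverse to a reduced component of the fiber over $P$. Along this arc, $\nu$ does not tend to zero. All its factors are bounded, so \eqref{Estimate} forces $\alpha_1=1$. Thus the monodromy around $P$ is trivial, and the fiber of the relatively minimal model over $P$ is smooth.

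If $m_P>1$, Kodaira's list shows that the fiber of this model is $m_P$ times a fiber of type $I_b$, and $b=0$ by isotriviality. By the canonical bundle formula, the canonical class of the model is numerically the pullback of $K_C+\Delta$. So it is numerically trivial, and $\kappa(F)=0$.
\end{proof}

\section{Construction of the examples}

\subsection{Pullbacks of an elliptic surface}

Fix an integer $\mu\geq2$. Let $\pi:S\to\PP^1$ be a non-isotrivial projective elliptic surface such that $\pi^*(0)=\mu E$ with $E$ smooth, and such that all the other fibers are reduced. One obtains such a surface by a logarithmic transformation of order $\mu$ on a smooth fiber of a general pencil of plane cubics. The result is rational, see \cite[Chap.~I]{FM94}.

Let $\varphi$ be a non-constant rational function on $Y:=(\PP^1)^k$. Denote by $Y_\varphi$ the open set of points where $\varphi:Y\dashrightarrow\PP^1$ is defined and takes a regular value of $\pi$. Let $X(\varphi)$ be a resolution of the closure of $Y_\varphi\times_{\PP^1}S$ in $Y\times S$ that is an isomorphism over this smooth open subset. It has dimension $k+1$, and the projection
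$$
f:X(\varphi)\longrightarrow Y
$$
is a non-isotrivial elliptic fibration.

\begin{lemm}\label{Lifting}
The manifold $X(\varphi)$ has the following properties.\\
$(i)$ The order of $\varphi$ along a prime divisor of $X(\varphi)$ is non-positive or divisible by $\mu$.\\
$(ii)$ Let $\gamma:(\C^a,0)\to Y$ be a holomorphic germ meeting $Y_\varphi$, such that $\varphi\circ\gamma$ extends holomorphically with values in $\PP^1$. If $\varphi\circ\gamma$ does not vanish at $0$, or is the $\mu$-th power of a holomorphic function, then $\gamma$ lifts meromorphically to $X(\varphi)$.\\
$(iii)$ Let $D\subset Y$ be a prime divisor. If $\varphi$ does not vanish along $D$, then $m_D=1$. If it vanishes to an order $e$ dividing $\mu$, then $m_D\leq\mu/e$.
\end{lemm}

\begin{proof}
Near a point of $E$, the map $\pi$ is the $\mu$-th power of a coordinate. On $X(\varphi)$, the function $\varphi$ factors through $\pi$, which gives $(i)$.

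The map $\pi$ has local sections at all points other than $0$. So in both cases of $(ii)$, the germ $\varphi\circ\gamma$ lifts to $S$, and this gives the required lift of $\gamma$.

For $(iii)$, apply $(ii)$ to an arc through a general point of $D$ with contact order $1$, respectively $\mu/e$. Its lift meets a component of $f^*D$ dominating $D$, and the multiplicity of this component is at most that order.
\end{proof}

\subsection{The main family}\label{Main family}

Let $k\geq2$, and let $p_1=2,p_2,\dots,p_k$ be distinct primes. We set
$$
\mu:=3k\,p_1\cdots p_k,\qquad e_i:=\mu/p_i.
$$
Choose polynomials $P_i,Q_i$ in one variable such that $P_iQ_i$ has simple roots and
$$
\deg P_1=4,\qquad\deg P_i=3\ \text{ for } i\geq2,\qquad\deg Q_i=e_i\deg P_i.
$$
We study $X:=X(\varphi)$ for
$$
\varphi:=\prod_{i=1}^k\psi_i(x_i),\qquad\psi_i:=\frac{P_i^{e_i}}{Q_i}.
$$
Note that $\psi_i$ is finite and non-zero at infinity.

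Let $\Delta_i$ be the divisor on $\PP^1$ with coefficient $1-1/p_i$ at each root of $P_i$. The degree of $K_{\PP^1}+\Delta_i$ is zero if $p_i\in\{2,3\}$, and positive otherwise. The form
$$
\theta_i:=\frac{dx_i^{\,p_i}}{P_i(x_i)^{p_i-1}}
$$
is a section of $p_i(K_{\PP^1}+\Delta_i)$. If $p_i\geq5$, it vanishes to order $p_i-3$ at infinity, so $x_i\theta_i$ is a section as well.

\begin{prop}\label{Count}
We have $d(X)=k+\#\{i\;|\;p_i\geq5\}$.
\end{prop}

\begin{proof}
\textbf{Step 1 : Balanced products are holomorphic}\\
For each $i$, let $b_i$ be a positive multiple of $p_i$, and let $\omega_i$ be a section of $b_i(K_{\PP^1}+\Delta_i)$ on the $i$-th factor. We claim that
$$
\max_i b_i\leq2\min_i b_i\quad\Longrightarrow\quad\omega_1\cdots\omega_k\in R(X).
$$

Let $D\subset X$ be a prime divisor. If $x_i$ maps $D$ to a root of $P_i$, put $\alpha_i:=\ord_DP_i(x_i)$, and otherwise put $\alpha_i:=0$. Define $\beta_i$ in the same way with $Q_i$. Then
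$$
\ord_D\varphi=\sum_ie_i\alpha_i-\beta,\qquad\text{where }\beta:=\sum_i\beta_i.
$$
The differential of a function of order $\alpha\geq1$ along $D$ has order at least $\alpha-1$. Therefore
\begin{equation}\label{Orders}
\ord_D\omega_i\geq
\begin{cases}
b_i(\alpha_i/p_i-1)&\text{if }\alpha_i>0,\\
b_i(\beta_i-1)&\text{if }\beta_i>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $p_i$ divides $\alpha_i$ for every $i$, all these orders are non-negative. So assume that $p_j$ does not divide $\alpha_j$ for some $j$. We show that $\beta\geq3k$, using the two cases of Lemma~\ref{Lifting}$(i)$.
\begin{itemize}
\item If $\ord_D\varphi\leq0$, then $\beta\geq e_j\geq3k$.
\item If $\mu$ divides $\ord_D\varphi$, then $3k$ divides $\beta$, because it divides $\mu$ and all the $e_i$. If $\beta$ were zero, then $p_1\cdots p_k$ would divide $\sum_i\alpha_i\prod_{l\neq i}p_l$. Reducing modulo $p_j$ would give $p_j\mid\alpha_j$. So $\beta\geq3k$.
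\end{itemize}
It follows that $\sum_{\beta_i>0}(\beta_i-1)\geq2k$. Adding up \eqref{Orders}, we get
$$
\ord_D(\omega_1\cdots\omega_k)\geq2k\min_ib_i-k\max_ib_i\geq0,
$$
which proves the claim.\\

\noindent
\textbf{Step 2 : Lower bound}\\
Put $b:=p_1\cdots p_k$ and $s:=\prod_i\theta_i^{\,b/p_i}$. By Step~1, the algebra $R(X)$ contains $s$, every $s\theta_i$, and $sx_i\theta_i$ whenever $p_i\geq5$. Its fraction field thus contains all the $\theta_i$, and the $x_i$ with $p_i\geq5$. These elements are algebraically independent.\\

\noindent
\textbf{Step 3 : Upper bound}\\
By Proposition~\ref{Flat fibers}$(i)$, we have $R(X)=R(f)$. By Lemma~\ref{Lifting}$(iii)$, the orbifold divisor of $f$ is at most the sum of the pullbacks of the $\Delta_i$. Lemma~\ref{Poles} then embeds $R(f)$ in the tensor product of the section rings of the divisors $K_{\PP^1}+\Delta_i$. The $i$-th of these rings has transcendence degree $1$ if $p_i\in\{2,3\}$, and $2$ otherwise.
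\end{proof}

\begin{prop}\label{Special}
The manifold $X$ is special.
\end{prop}

\begin{proof}
Let $q:X\to B:=(\PP^1)^{k-1}$ be the projection to the coordinates $x':=(x_2,\dots,x_k)$, and write $\varphi=\psi_1(x_1)\Psi(x')$.\\

\noindent
\textbf{Step 1 : The fibers of $q$}\\
A general fiber is birational to $X(\lambda\psi_1)$ for some $\lambda\in\C^*$. By Lemma~\ref{Lifting}$(iii)$, this is an elliptic surface over $\PP^1$ with orbifold divisor at most $\Delta_1$. It is special by (S4).\\

\noindent
\textbf{Step 2 : Local sections of $q$}\\
We show that $q$ has a meromorphic section near a general point of any prime divisor $D\subset B$. By Lemma~\ref{Lifting}$(ii)$, it suffices to choose $x_1$ suitably as a function of $x'$.

If $\Psi$ does not vanish along $D$, we take for $x_1$ a general constant. If $\Psi$ vanishes along $D$, we use that $1/\psi_1$ is a local coordinate at a root of $Q_1$. We define $x_1$ by $1/\psi_1(x_1)=\Psi(x')/\lambda$, for a general $\lambda\in\C^*$. Then $\varphi$ equals $\lambda$ along this section.\\

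\noindent
\textbf{Step 3 : Conclusion}\\
Suppose that $c:X\dashrightarrow Z$ is birational to a fibration of general type, and put $\ell:=\dim Z>0$. By (S2) and Step~1, the map $c$ factors through $q$. By (S1), for some $m>0$ there is a non-zero section $\sigma$ of $(\Omega^\ell_X)^{\otimes m}$ lying generically in $q^*(\Omega^\ell_B)^{\otimes m}$.

Over the regular values of $q$, the latter sheaf is a subbundle that is trivial on the fibers. So $\sigma=q^*\tau$ for a rational section $\tau$ of $(\Omega^\ell_B)^{\otimes m}$. Pulling $\sigma$ back by the sections of Step~2 shows that $\tau$ is holomorphic in codimension one, hence on all of $B$. This is impossible, as a product of projective lines has no non-zero holomorphic covariant tensor of positive degree.
\end{proof}

\section{Fundamental groups and range of values}

\subsection{Simple connectedness}

\begin{lemm}\label{Loops}
Let $\varphi$ be a non-constant rational function on $Y=(\PP^1)^k$, and let $Z$ be the support of its divisor of zeros. There is a surjection
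$$
\pi_1(Y\setminus Z)\longrightarrow\pi_1(X(\varphi))
$$
with the following property: if an arc $\gamma$ meeting $Y_\varphi$ lifts to $X(\varphi)$, then the image under $\gamma$ of a small circle lies in the kernel.
\end{lemm}

\begin{proof}
The open set $f^{-1}(Y_\varphi)$ is a bundle of elliptic curves over $Y_\varphi$, and its fundamental group surjects onto $\pi_1(X(\varphi))$. A general fiber lies in a non-isotrivial elliptic surface, namely the preimage of a general complete intersection curve. The fundamental group of such a surface is the orbifold fundamental group of its base \cite[Chap.~II, Thm.~2.3]{FM94}, so the loops of the fiber are trivial in it.

We get a surjection $\pi_1(Y_\varphi)\to\pi_1(X(\varphi))$. It kills the circles in the statement, since their lifts bound discs. By Lemma~\ref{Lifting}$(ii)$, it kills in particular the meridians of the divisors of $Y\setminus Y_\varphi$ that are not contained in $Z$. These meridians normally generate the kernel of the surjection $\pi_1(Y_\varphi)\to\pi_1(Y\setminus Z)$.
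\end{proof}

\begin{prop}\label{Simply connected}
The manifolds $X$ of Section~\ref{Main family} are simply connected.
\end{prop}

\begin{proof}
Here $Y\setminus Z$ is the product of the curves $\PP^1\setminus\{P_i=0\}$. Its fundamental group is normally generated by small loops around the roots of the $P_i$.

Fix a root of $P_i$, an index $j\neq i$ and a root of $Q_j$. Consider the arc through these two roots defined by
$$
P_i(x_i)=t,\qquad Q_j(x_j)=\lambda t^{e_i},
$$
where $\lambda$ and the remaining coordinates are general constants. Along this arc, $\varphi$ tends to a general non-zero value, so the arc lifts to $X$. The root of $Q_j$ has not been removed from the $j$-th factor. Hence a small circle of this arc is freely homotopic in $Y\setminus Z$ to the loop around the chosen root of $P_i$. We conclude by Lemma~\ref{Loops}.
\end{proof}

\subsection{Transcendence degree one}

\begin{prop}\label{Degree one}
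There is a simply connected special projective threefold $X$ with $d(X)=1$.
\end{prop}

\begin{proof}
Let $P$ be a quartic polynomial with simple roots. We take $\mu=6$, coordinates $(x,z)$ on $(\PP^1)^2$, and $X:=X(\varphi)$ with
$$
\varphi:=\frac{P(x)^3}{\big(z^3-P(x)\big)\big((z-1)^3-P(x)\big)}.
$$
This function vanishes to order $3$ along $\{P=0\}$, to order $6$ along $\{z=\infty\}$, and along no other divisor. Let $q:X\to\PP^1$ be the projection to $x$.

By Lemma~\ref{Lifting}$(iii)$, a general fiber $F$ of $q$ is a non-isotrivial elliptic surface over $\PP^1$ with zero orbifold divisor. So $F$ is special by (S4), and $d(F)=0$ by Proposition~\ref{Flat fibers}$(i)$ and Lemma~\ref{Poles}. Hence $R(X)=R(q)$ by Lemma~\ref{Easy addition}.

We compute the orbifold base of $q$. Away from the roots of $P$, taking for $z$ a general constant gives local sections. At a root of $P$, the two arcs
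\begin{equation}\label{Two arcs}
\big(P(x),z\big)=(t^2,\,2)\qquad\text{and}\qquad\big(P(x),z\big)=(t^3,\,t+\lambda t^7)
\end{equation}
lift to $X$ for general $\lambda$. Indeed, $\varphi$ is $t^6$ times a unit on the first, and tends to $-1/(3\lambda)$ on the second. The first arc shows that the multiplicity of $q$ at this root is at most $2$.

Suppose that the fiber had a reduced component $D$, so that $\ord_DP=1$. Then
$$
\ord_D\varphi=3-\min(3\ord_Dz,\,1)-\min(3\ord_D(z-1),\,1).
$$
This number is $2$ if $z$ or $z-1$ vanishes along $D$. Otherwise it is $3+6j$, where $j\geq0$ is the order of the pole of $z$. Both values contradict Lemma~\ref{Lifting}$(i)$.

So $q$ has multiplicity $2$ at the four roots of $P$, and multiplicity $1$ elsewhere. By (S4) the threefold $X$ is special, and $d(X)\leq1$ by Lemma~\ref{Poles}. The form $dx^2/P(x)$ has order $a-2\geq0$ along a component of multiplicity $a$ over a root. It is thus holomorphic on $X$, and $d(X)=1$.

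Finally, $Y\setminus Z=(\PP^1\setminus\{P=0\})\times\C$. By Lemma~\ref{Loops} applied to \eqref{Two arcs}, both the square and the cube of the loop around each root are trivial in $\pi_1(X)$. So $X$ is simply connected.
\end{proof}

\begin{theo}[= Theorem~\ref{Examples}]
For $n\geq3$ and $0\leq d\leq2n-3$, there is a simply connected special projective manifold $X$ of dimension $n$ with $d(X)=d$.
\end{theo}

\begin{proof}
Taking the product with a projective space preserves the algebra $R$, simple connectedness and specialness. So it is enough to find examples of dimension at most $n$. For $d=0$ we take $\PP^n$, and for $d=1$ we use Proposition~\ref{Degree one}.

For $d\geq2$, write $d=2k-1$ or $d=2k-2$. In both cases $2\leq k\leq n-1$. In the first case, choose $p_2,\dots,p_k\geq5$. In the second, choose $p_2=3$ and $p_3,\dots,p_k\geq5$. The corresponding manifold of Section~\ref{Main family} has dimension $k+1\leq n$. It has the required properties by Propositions~\ref{Count}, \ref{Special} and~\ref{Simply connected}.
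\end{proof}

\section{The sharp bound}

\begin{theo}[= Theorem~\ref{Bound}]
Let $X$ be a projective manifold of dimension $n\geq3$. Assume that no birational model of $X$ has a fibration of general type of relative dimension at most two. Then $d(X)\leq2n-3$.
\end{theo}

\begin{proof}
Suppose that $d(X)\geq2n-2$. We freely replace $X$ by birational models. A fibration $f:X\to Y$ of relative dimension at most two has a base of positive dimension. So Proposition~\ref{Base} applies to it, and gives
\begin{equation}\label{Horizontal bound}
d(f)\leq2\dim Y-1.
\end{equation}
We exclude the possible general fibers $F$ of dimension one or two in turn.\\

\noindent
\textbf{Step 1 : Fibers without symmetric differentials}\\
Assume that $F$ is a rational curve, a rational surface, or birational to a K3 or an Enriques surface. Then $d(F)=0$, by Theorem~\ref{Kobayashi} in the last two cases. Lemma~\ref{Easy addition} and \eqref{Horizontal bound} give $d(X)=d(f)\leq2n-3$, a contradiction.\\

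\noindent
\textbf{Step 2 : Flat surfaces}\\
Assume that $F$ is birational to an abelian or a bielliptic surface, so that $\dim Y=n-2$. If $f$ is not isotrivial, Proposition~\ref{Flat fibers}$(i)$ gives $d(X)\leq2(n-2)+1$. If it is isotrivial, Proposition~\ref{Flat fibers}$(ii)$ and \eqref{Horizontal bound} give $d(X)\leq 2(n-2)-1+2$. Both bounds equal $2n-3$.

Together with Step~1, this shows that $X$ has no fibration in surfaces of Kodaira dimension zero.\\

\noindent
\textbf{Step 3 : Elliptic curves}\\
Assume that $F$ is an elliptic curve, so that $\dim Y=n-1$. In both cases of Proposition~\ref{Flat fibers}, we have
$$
d(f)\geq d(X)-1\geq2\dim Y-1.
$$
By Proposition~\ref{Base}, on a neat model there is a fibration $Y\to W$ whose general fiber is a curve $\Gamma$ with $\deg(K_\Gamma+\Delta_{|\Gamma})\leq0$.

A very general fiber $F'$ of the composition $X\to W$ is an elliptic surface over $\Gamma$. The curve $\Gamma$ avoids any given subset of codimension two in $Y$, and is transverse to any given divisor. Moreover, each given prime divisor of $X$ has reduced restriction to $F'$. So the orbifold divisor of $F'\to\Gamma$ is $\Delta_{|\Gamma}$.

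By Lemma~\ref{Easy addition},
$$
d(F')\geq d(X)-2(n-2)\geq2.
$$
Lemma~\ref{Surfaces} now gives $\kappa(F')=0$, which contradicts Step~2.\\

\noindent
\textbf{Step 4 : Conclusion}\\
Apply Proposition~\ref{Base} to the identity of $X$. All symmetric differentials are horizontal for it, and $\Delta=0$ on every model. Since $2n-d(X)\leq2$, we obtain a fibration of $X$ whose general fiber $F$ has dimension one or two and is not of general type.

By the previous steps, $F$ is not a curve, a rational surface or a surface of Kodaira dimension zero. Two cases remain. If $F$ is birationally ruled over a curve of positive genus, the relative Albanese map gives a fibration of $X$ in rational curves, contrary to Step~1. If $\kappa(F)=1$, the relative Iitaka fibration gives a fibration of $X$ in elliptic curves, contrary to Step~3. Hence $d(X)\leq2n-3$.
\end{proof}

\end{document}
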